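# Cell filtrations of skew cell modules for partition algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman and Enyang constructed integral skew cell modules $\Delta_s(\nu\setminus\lambda)$ for diagram algebras and decomposed them over the field of fractions. For partition algebras we give a numerical condition on $(\lambda,\nu,p)$ under which this decomposition lifts to a cell filtration, over any commutative ring and for any parameter. The multiplicities are the stable Kronecker coefficients. The condition is also necessary when $p\ge5$, one of the partitions is $p$-regular, and $s\ge|\lambda|+|\nu|-p$. It holds whenever $\ell(\lambda)+\ell(\nu)\le p+1$, and this bound is sharp. If one partition has $p$-weight less than $p$, it is an inequality between leg lengths of rim hooks. For Brauer algebras no condition is needed.

## 1. Introduction

### 1.1 Previous results

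Let $P_r$ be the partition algebra over $\mathbb Z[\delta]$, with cell modules $\Delta_r(\nu)$ for $|\nu|\le r$. Fix $r=t+s$ and partitions with $|\lambda|\le t$ and $|\nu|\le r$.

Bowman and Enyang [BE, Theorem 4.2] construct a $P_s$-module $\Delta_s(\nu\setminus\lambda)$, free over $\mathbb Z[\delta]$, with a basis indexed by paths from $\lambda$ to $\nu$ in the branching graph. Their Theorem 4.4 determines it over $\mathbb F=\mathbb Q(\delta)$: it contains $\Delta_s^{\mathbb F}(\mu)$ as often as $\Delta^{\mathbb F}_r(\nu)$ contains $\Delta^{\mathbb F}_t(\lambda)\boxtimes\Delta^{\mathbb F}_s(\mu)$. By Bowman, De Visscher and Orellana [BDO], this says
$$\Delta_s^{\mathbb F}(\nu\setminus\lambda)\cong\bigoplus_{|\mu|\le s}\Delta_s^{\mathbb F}(\mu)^{\oplus\,\bar g^\nu_{\lambda\mu}},\tag{1}$$
where the $\bar g^\nu_{\lambda\mu}$ are the stable Kronecker coefficients.

For symmetric groups, the analogue of (1) lifts to a filtration over $\mathbb Z$, by James and Peel [JP]. For partition algebras, the closest results I know are the following.

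- Bowman, Enyang and Goodman [BEG] put skew cell modules in a more general axiomatic setting. Bowman, De Visscher and Enyang [BDE] use them over $\mathbb Q$ to compute families of the $\bar g^\nu_{\lambda\mu}$.
- Over $\mathbb C$ with $\delta\neq0$, the restriction of $\Delta_r(\nu)$ to $P_t\otimes P_s$ has a cell filtration [BDO, Theorem 4.3]. Sam and Snowden [SS] prove a related filtration theorem for diagram categories in characteristic zero.
- In positive characteristic, Paul [Pa] gives sufficient conditions for restrictions of cell modules to symmetric groups to have dual Specht filtrations.
- Kulkarni, Srivastava and Subrahmanyam [KSS] show that the internal (Kronecker) product of a Weyl functor with a projective functor has a Weyl filtration. They also show that the product of two Weyl functors has no higher homology, but need not have a Weyl filtration.

These results do not decide when (1) lifts to a filtration in positive characteristic.

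### 1.2 New results

Fix a prime $p$, and work with strict polynomial functors over $\mathbb F_p$. Equivalently, work with polynomial representations of $GL_N$ for large $N$. Write $W_\lambda$ and $\nabla_\lambda$ for the Weyl and dual Weyl functors. For $q$ a power of $p$, let $I^{[q]}$ be the Frobenius twist of degree $q$, so that $I^{[1]}=I$ is the identity functor.

A *$p$-type* is a partition $\rho$ with parts in $\{1,p,p^2,\dots\}$. With $\ell$ denoting the number of parts, put
$$I^\rho=I^{[\rho_1]}\otimes I^{[\rho_2]}\otimes\cdots,\qquad c(\rho)=|\rho|-\ell(\rho),$$
$$D_\rho(\lambda)=\sup\{i:\operatorname{Ext}^i(W_\lambda,\nabla_\gamma\otimes I^\rho)\neq0\text{ for some partition }\gamma\},$$
where $\sup\emptyset=-\infty$. Call $(\lambda,\nu)$ **$p$-admissible** if
$$D_\rho(\lambda)+D_\rho(\nu)\le c(\rho)\quad\text{for every $p$-type }\rho.\tag{2}$$
Theorem C below gives combinatorial forms of this condition.

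Write $\lambda\unrhd\mu$ if $|\lambda|<|\mu|$, or if $|\lambda|=|\mu|$ and $\lambda$ dominates $\mu$. A cell filtration is *ordered* if $\Delta(\mu)$ occurs below $\Delta(\kappa)$ whenever $\mu\rhd\kappa$. A superscript $R$ denotes base change to a commutative ring $R$ with an arbitrary chosen element $\delta$.

**Theorem A (existence).** *Suppose that $(\lambda,\nu)$ is $p$-admissible for every prime $p$ that is not invertible in $R$. Then $\Delta_s^R(\nu\setminus\lambda)$ has an ordered cell filtration in which each $\Delta^R_s(\mu)$ occurs exactly $\bar g^\nu_{\lambda\mu}$ times. For a given $s$, condition (2) is needed only when $|\rho|\le s-\big||\lambda|-|\nu|\big|$.*

*For Brauer algebras, every skew cell module has an ordered cell filtration over every $R$. The multiplicities are the Newell–Littlewood numbers.*

**Theorem B (converse).** *Let $k$ be a field of characteristic $p\ge5$ and let $\delta\in k$. Suppose that $\lambda$ or $\nu$ is $p$-regular and that $s\ge|\lambda|+|\nu|-p$. If the partition algebra module $\Delta^k_s(\nu\setminus\lambda)$ has a cell filtration, in any order, then $(\lambda,\nu)$ is $p$-admissible.*

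Let $\operatorname{leg}_w(\lambda)$ be the largest total leg length of $w$ rim $p$-hooks removed successively from $\lambda$. It is $-\infty$ if $w$ exceeds the $p$-weight of $\lambda$. Call $\nu$ *$p$-Carter* if the $p$-adic valuation of its hook lengths is constant down each column.

**Theorem C (explicit conditions).**

1. *If $(\lambda,\nu)$ is $p$-admissible, then*
$$\operatorname{leg}_w(\lambda)+\operatorname{leg}_w(\nu)\le w(p-1)\quad\text{for all }w\ge1.$$
*The converse holds if $\lambda$ or $\nu$ has $p$-weight less than $p$.*
2. *If $\ell(\lambda)+\ell(\nu)\le p+1$, then $(\lambda,\nu)$ is $p$-admissible.*
3. *The pair $(\lambda,\nu)$ is $p$-admissible for every $\lambda$ if and only if $\nu$ is $p$-Carter.*

**Corollary D.** *For partition algebras the following hold.*

1. *The decomposition (1) lifts to an ordered cell filtration over every ring in which the primes $p\le\ell(\lambda)+\ell(\nu)-2$ are invertible. For each prime $p\ge5$, there is a skew cell module with $\ell(\lambda)+\ell(\nu)-2=p$ that has no cell filtration in characteristic $p$.*
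2. *Fix $\nu$ and a field $k$ of characteristic $p\ge5$. All the modules $\Delta^k_s(\nu\setminus\lambda)$, as $\lambda,s,t$ vary, have cell filtrations if and only if $\nu$ is $p$-Carter.*

The case $R=\mathbb F$ of Theorem A is (1). The bound in Corollary D(1) does not depend on $\delta$, on $s$, or on the sizes of the partitions. For example, if $\lambda$ and $\nu$ have two rows, it suffices to invert $2$.

The proofs rest on two results. Proposition 3.4 detects Weyl filtrations by Brauer quotients, in a way that is compatible with Kronecker products. Proposition 4.1 describes skew cell modules integrally in terms of complexes of permutation modules. The limits of the theorems are recorded in Section 8.

## 2. Background

### 2.1 Polynomial functors

Let the ground ring $\Bbbk$ be a field or a localisation of $\mathbb Z$. Let $\mathcal P_n$ be the category of finitely generated strict polynomial functors of degree $n$ [FS, Kr]. These are linear functors on the category of free modules of finite rank, with morphism spaces $\operatorname{Hom}_{\Sigma_n}(V^{\otimes n},U^{\otimes n})$.

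We write $\Gamma^\mu,\Lambda^\mu,\operatorname{Sym}^\mu$ for tensor products of divided, exterior and symmetric powers, and $X^\circ(V)=X(V^*)^*$. The $\Gamma^\mu$ are projective generators. Over a field, the $\operatorname{Sym}^\mu$ are injective cogenerators.

The exact Schur functor $f:\mathcal P_n\to\Bbbk\Sigma_n\text{-mod}$ has the right adjoint
$$GM(V)=(V^{\otimes n}\otimes M)^{\Sigma_n}.$$
The weight spaces of $GM$ are the fixed points $M^{\Sigma_\mu}$ of Young subgroups. Put $S_\lambda=fW_\lambda$. This is the dual Specht module, which is the cell module for the Murphy basis.

We use the following standard facts.

**(F1)** [Ja, II.4, II.A, II.B] The category $\mathcal P_n$ has finite global dimension. The group $\operatorname{Ext}^i(W_\lambda,\nabla_\mu)$ is $\Bbbk$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. Also $\operatorname{Ext}^1(W_\lambda,W_\mu)=0$ unless $\mu\rhd\lambda$, so Weyl filtrations can be ordered. A $\Bbbk$-free functor $X$ is Weyl-filtered if and only if $\operatorname{Ext}^1(X,\nabla_\mu)=0$ for all $\mu$. This holds if and only if all its reductions modulo maximal ideals are Weyl-filtered.

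**(F2)** [ABW, Bof, Ko] Skew Weyl functors $W_{\lambda/\gamma}$ and tensor products of Weyl-filtered functors are Weyl-filtered. The bifunctor $W_{\lambda/\gamma}(V\oplus U)$ has a filtration with one factor $W_{\kappa/\gamma}(V)\otimes W_{\lambda/\kappa}(U)$ for each $\gamma\subseteq\kappa\subseteq\lambda$. The dual statements hold for $\nabla$.

**(F3)** [Do1, Do2] A Weyl-filtered functor has a finite coresolution by direct sums of functors $\Lambda^\mu$. Dually, $\nabla_\lambda$ has a finite resolution by such sums. Over a field, $W_\lambda$ embeds in the indecomposable tilting functor $T_\lambda$ with Weyl-filtered cokernel. If $\lambda$ is $p$-regular, then $T_\lambda$ is a summand of $I^{\otimes n}$ and so is projective.

**(F4)** [KN, HN] Over a field of characteristic $p\ge5$, we have $GS_\lambda\cong W_\lambda$ and $H^1(\Sigma_\mu,S_\lambda)=0$ for every Young subgroup. Consequently, if $M$ is filtered by modules $S_\lambda$, then all $H^1(\Sigma_\mu,M)$ vanish and $GM$ is Weyl-filtered.

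### 2.2 Young complexes

By a *Young module* we mean a direct summand of a finite direct sum of modules $\Bbbk[\Sigma_n/\Sigma_\mu]$. Young modules are closed under tensor products and duals. The functors $f$ and $G$ are inverse equivalences between projective functors and Young modules, and on these categories they commute with base change.

A *Young complex* is a bounded chain complex of Young modules in degrees $\ge0$. For $X\in\mathcal P_n$, let $C(X)$ be the image under $f$ of a finite projective resolution of $X$. It is unique up to homotopy. Put $C_\theta=C(W_\theta)$ for a partition or skew shape $\theta$. For a Young complex $C$, write
$$\operatorname{Ext}^i(C,X)=H^i\operatorname{Hom}(GC,X).$$
Call $C$ *W-filtered* if $GC$ is a resolution of a Weyl-filtered functor. In that case $H_0(C)$ has an ordered filtration by modules $S_\mu$.

A filtration of $X$ exhibits $C(X)$ as an *iterated extension*, by distinguished triangles, of the complexes of its factors. An iterated extension of W-filtered complexes is W-filtered.

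The same language applies to products of symmetric groups, using functors of several variables. Under $G$, restriction to a Young subgroup corresponds to taking a homogeneous component of $X(V_1\oplus\dots\oplus V_j)$. Induction corresponds to setting all the variables equal. In particular,
$$\operatorname{Ext}^*(C,X_1\otimes\dots\otimes X_j)=\operatorname{Ext}^*(\operatorname{Res}C,X_1\boxtimes\dots\boxtimes X_j).\tag{3}$$

### 2.3 Multiplicity spaces

Let $A$ be $\mathbb Z\Sigma_n$, or a partition or Brauer algebra over $\mathbb Z[\delta]$. It is split semisimple over the field of fractions. Let $M$ be an $A$-module that is free over the ground ring.

Define $M^{\unrhd\lambda}$ to be the intersection of $M$ with the sum of the generic isotypic components of types $\kappa\unrhd\lambda$. Define $M^{\rhd\lambda}$ similarly. The *$\lambda$-layer* of $M$ is $M^{\unrhd\lambda}/M^{\rhd\lambda}$. Let $\operatorname{Mult}_\lambda M$ be the module of homomorphisms from the cell module labelled $\lambda$ to this layer. This is an additive functor of $M$.

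**Lemma 2.1.** *Let $X\in\mathcal P_n$ be Weyl-filtered over $\mathbb Z$, and put $N=fX$.*

*(a) We have $X\cong GN$. For a Young subgroup $Y$ and a Young $Y$-module $M$, the map $(M\otimes C(X))^Y\to(M\otimes N)^Y$ is a quasi-isomorphism.*

*(b) The $\lambda$-layer of $N$ is $S_\lambda\otimes\operatorname{Mult}_\lambda N$. The complex $(C_\lambda\otimes N)^{\Sigma_n}$ has homology only in degree $0$. This homology is $\operatorname{Mult}_\lambda N$, compatibly with automorphisms of $N$.*

*(c) The complex $(C_\alpha\otimes C_\beta)^{\Sigma_n}$ is homotopy equivalent to $\mathbb Z$ if $\alpha=\beta$, and to $0$ otherwise.*

*Proof.* (a) The unit $X\to GfX$ is an isomorphism for $X=\Lambda^\mu$, because antisymmetric tensors over $\mathbb Z$ form the exterior power. The general case follows from (F3) and left exactness of $Gf$. Taking weight spaces shows that $C(X)^{\Sigma_\mu}\to N^{\Sigma_\mu}$ is a quasi-isomorphism for every Young subgroup. The second assertion follows by Frobenius reciprocity.

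(b) For Young modules $M$ there is a natural isomorphism
$$(M\otimes N)^{\Sigma_n}\cong\operatorname{Hom}(GM,X^\circ)^*.$$
Indeed, for $M=V^{\otimes n}$ both sides are $X(V)$, by (a) and Yoneda's lemma, and every Young module is a summand of a sum of such modules. By (F1), $(C_\lambda\otimes N)^{\Sigma_n}$ therefore has homology only in degree $0$, equal to
$$\operatorname{Hom}(W_\lambda,X^\circ)^*=\operatorname{Hom}(X,\nabla_\lambda)^*.$$

Reordering a Weyl filtration gives $X'\subseteq X''\subseteq X$, where $X'$ contains exactly the factors labelled $\kappa\rhd\lambda$ and $X''$ exactly those labelled $\kappa\unrhd\lambda$. We have $X''/X'\cong W_\lambda\otimes U$ with $U$ free. Then $fX'=N^{\rhd\lambda}$ and $fX''=N^{\unrhd\lambda}$, so $U=\operatorname{Mult}_\lambda N$. By (F1), also $U=\operatorname{Hom}(X,\nabla_\lambda)^*$. Automorphisms of $N$ act on $X=GN$ and preserve $X'$ and $X''$, so these identifications are equivariant.

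(c) Parts (a) and (b) give the homology, and the complex consists of free abelian groups. ∎

## 3. Detecting Weyl filtrations by Brauer quotients

In this section the ground ring is a field $k$ of characteristic $p$. For a $p$-group $Q$ acting on $M$, the Brauer quotient is
$$M(Q)=M^Q\Big/\sum_{Q'<Q}\operatorname{tr}_{Q'}^Q M^{Q'}.$$
For a permutation module, $k[\Omega](Q)=k[\Omega^Q]$, and a homomorphism induces its submatrix on fixed points. On summands of permutation modules, the Brauer quotient commutes with tensor products and duals [Br].

The orbit lengths of a $p$-subgroup of $\Sigma_n$ form a $p$-type of size $n$, and every such $p$-type occurs. For a Young complex $C$, put
$$d_\rho(C)=\sup\{i:\operatorname{Ext}^i(C,I^\rho)\ne0\}.$$

**Lemma 3.1.** *If a $p$-subgroup $Q\le\Sigma_n$ has orbit lengths $\rho$, then $\operatorname{Ext}^i(C,I^\rho)\cong H_i(C(Q))^*$. Consequently*
$$d_\rho(C\otimes C')=d_\rho(C)+d_\rho(C').\tag{4}$$

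*Proof.* The functor $V\mapsto V^{\otimes n}(Q)$ has as basis the fixed tensors $v_{i_1}^{\otimes\rho_1}\otimes v_{i_2}^{\otimes\rho_2}\otimes\cdots$. A generic matrix $(x_{ij})$ acts on these with coefficients $\prod_u x_{i_uj_u}^{\rho_u}$. So this functor is $I^\rho$.

Yoneda's lemma gives $\operatorname{Hom}(GM,I^\rho)\cong M^*(Q)\cong M(Q)^*$ naturally in $M$, first for $M=V^{\otimes n}$ and then for all Young modules. Now take homology. Equation (4) follows from the Künneth formula. ∎

A transitive $Q$ fixes no coset of a proper Young subgroup. We thus recover the familiar vanishing
$$\operatorname{Ext}^*(X\otimes X',I^{[q]})=0\quad\text{if $X$ and $X'$ have positive degree.}\tag{5}$$

Put $E_0=\Gamma$, $E_1=\Lambda$ and $E_2=\operatorname{Sym}$. The next computation is standard; compare [FS, §4].

**Lemma 3.2.** *The space $\operatorname{Ext}^*(E_e^\mu,I^\rho)$ is concentrated in degree $e\,c(\rho)$. It is one-dimensional if $\mu=(|\rho|)$.*

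*Proof.* First let $\mu=\rho=(q)$. The case $e=0$ holds because $\Gamma^q=Gk$. The other two cases follow by dimension shifting along the exact Koszul complexes
$$0\to\Gamma^q\to\Gamma^{q-1}\otimes\Lambda^1\to\dots\to\Lambda^q\to0,$$
$$0\to\Lambda^q\to\Lambda^{q-1}\otimes\operatorname{Sym}^1\to\dots\to\operatorname{Sym}^q\to0.$$
In each, the $q-1$ middle terms contribute nothing, by (5).

The general case follows from (3), (5), the Künneth formula, and the identity $E_e(V\oplus U)=E_e(V)\otimes E_e(U)$. ∎

The following principle goes back to Bouc [Bou]. We include its proof.

**Lemma 3.3.** *Let $Z$ be a bounded complex of summands of permutation modules for a finite group. Suppose that $H_i(Z(Q))=0$ for all $i<0$ and all $p$-subgroups $Q$. Then $Z$ is homotopy equivalent to a complex in degrees $\ge0$.*

*Proof.* Suppose that the lowest nonzero term is $Z_j$, with $j<0$. Then $\partial:Z_{j+1}\to Z_j$ is surjective on every Brauer quotient. By induction on $|Q|$, it is surjective on $Q$-fixed points for every $p$-subgroup $Q$. By transfer from Sylow subgroups, it is surjective on the fixed points of every subgroup.

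Hence $\operatorname{Hom}(M,\partial)$ is surjective for every summand $M$ of a permutation module. Taking $M=Z_j$ shows that $\partial$ splits. Remove the resulting contractible summand and repeat. ∎

**Proposition 3.4.** *Let $C$ be a Young complex for $\Sigma_n$, and let $\rho$ range over the $p$-types of size $n$.*

*(a) If $d_\rho(C)\le2c(\rho)$ for all $\rho$, then $GC$ has homology only in degree $0$.*

*(b) We have $d_\rho(C)\le c(\rho)$ for all $\rho$ if and only if $C$ is W-filtered.*

*(c) We have $d_\rho(C)\le0$ for all $\rho$ if and only if $GC$ is a resolution of a projective functor.*

*Proof.* Suppose that $d_\rho(C)\le e\,c(\rho)$ for all $\rho$, where $e\in\{0,1,2\}$. Put $Z=C^*\otimes C(E_e^\mu)$. If $Q$ has orbit lengths $\rho$, then Lemmas 3.1 and 3.2 show that the homology of $Z(Q)$ lies in degrees at least $e\,c(\rho)-d_\rho(C)\ge0$. Lemma 3.3 gives
$$\operatorname{Ext}^i(C,E_e^\mu)=H_{-i}(Z^{\Sigma_n})=0\quad\text{for all }i>0\text{ and all }\mu.$$

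For $e=2$, the left side is $\operatorname{Hom}(H_i(GC),\operatorname{Sym}^\mu)$. This proves (a).

For $e\le1$, part (a) shows that $GC$ resolves a functor $X$. If $e=1$, dimension shifting along the finite resolution of $\nabla_\kappa$ in (F3) gives $\operatorname{Ext}^{>0}(X,\nabla_\kappa)=0$. So $X$ is Weyl-filtered. If $e=0$, the same argument with a finite projective resolution of an arbitrary functor shows that $X$ is projective.

The converse in (c) is clear. The converse in (b) follows from Lemma 3.2, by dimension shifting along the finite coresolution in (F3). ∎

By (3), (F1) and (F2),
$$\operatorname{Ext}^*(W_\lambda,\nabla_\gamma\otimes I^\rho)\cong\operatorname{Ext}^*(W_{\lambda/\gamma},I^\rho),$$
where the right side is zero unless $\gamma\subseteq\lambda$. Together with Proposition 3.4(b), this gives
$$D_\rho(\lambda)=\max_{|\lambda/\gamma|=|\rho|}d_\rho(C_{\lambda/\gamma})\le c(\rho).\tag{6}$$
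Combining (4), (6) and Proposition 3.4(b) explains the definition of admissibility.

**Corollary 3.5.** *Condition (2) holds for all $\rho$ of size $h$ if and only if $C_{\lambda/\gamma}\otimes C_{\nu/\beta}$ is W-filtered over $\mathbb F_p$ whenever $|\lambda/\gamma|=|\nu/\beta|=h$.*

Since $\nabla_\gamma\otimes I$ has a $\nabla$-filtration, $D_{\rho\cup(1)}(\lambda)\le D_\rho(\lambda)$. Also $c(\rho\cup(1))=c(\rho)$ and $D_\emptyset(\lambda)=0$. Hence it suffices to test (2) on nonempty $\rho$ with no part equal to $1$. We call such $\rho$ *reduced*.

## 4. The integral structure of skew cell modules

Let $A_r$ be the partition or Brauer algebra over $\mathbb Z[\delta]$. We identify left and right modules by the anti-involution.

### 4.1 Cell modules and skew cell modules

A *half diagram* of type $(r,n)$ is a set partition of $\{1,\dots,r\}$ in which $n$ distinct blocks are labelled $1,\dots,n$. In the Brauer case, labelled blocks are singletons and the other blocks are pairs.

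Let $\mathcal H(r,n)$ be the free $\mathbb Z[\delta]$-module on the half diagrams. A diagram acts by concatenation. The result is zero if two labelled blocks merge, or if a labelled block is cut off from the boundary. Otherwise each closed component gives a factor $\delta$.

The group $\Sigma_n$ permutes the labels freely. So the functor
$$\operatorname{St}_r(N)=\mathcal H(r,n)\otimes_{\mathbb Z\Sigma_n}N$$
is exact and takes $\mathbb Z$-free modules to $\mathbb Z[\delta]$-free modules. The cell modules of [EG, BE] are $\Delta_r(\nu)=\operatorname{St}_r(S_\nu)$.

Regard $\Delta_r(\nu)$ as a module for $A_t\otimes A_s$, and take layers with respect to $A_t$. Then
$$\Delta_s(\nu\setminus\lambda)\cong\operatorname{Mult}_\lambda\Delta_r(\nu).\tag{7}$$

To see this, use the notation of [BE]. The module $\Delta_r(\nu)$ has a basis $u_{\mathsf u}u_{\mathsf v}$, where $\mathsf v$ is a path from $\emptyset$ to a vertex $\kappa$ at level $t$ and $\mathsf u$ is a path from $\kappa$ to $\nu$. By the proof of [BE, Lemma 4.1], the elements with $\kappa\unrhd\lambda$ span $\Delta_r(\nu)^{\unrhd\lambda}$, and those with $\kappa\rhd\lambda$ span $\Delta_r(\nu)^{\rhd\lambda}$.

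The cell ideal $A_t^{\rhd\lambda}$ involves only generic types $\kappa\rhd\lambda$. So, for each path $\mathsf u$ from $\lambda$ to $\nu$, the rule $u_{\mathsf v}\mapsto u_{\mathsf u}u_{\mathsf v}$ is a homomorphism from $\Delta_t(\lambda)$ to the $\lambda$-layer. These maps identify the layer with a direct sum of copies of $\Delta_t(\lambda)$. Endomorphisms of $\Delta_t(\lambda)$ are scalar, so the maps form a basis of $\operatorname{Mult}_\lambda\Delta_r(\nu)$. Evaluation at $u_{\mathsf t^\lambda}$ is $A_s$-linear and carries this basis to the one in [BE, Definition 4.3]. This proves (7).

### 4.2 The filtration

Let $a,h,g,b\ge0$ satisfy
$$a+h+g=|\lambda|,\qquad a+h+b=|\nu|.$$
Put $m=h+g+b$ and $Y=\Sigma_h\times\Sigma_g\times\Sigma_b\le\Sigma_m$. The group $\Sigma_a\times Y$ acts on $C_\lambda$ through $\Sigma_a\times\Sigma_h\times\Sigma_g$, and on $C_\nu$ through $\Sigma_a\times\Sigma_h\times\Sigma_b$. Over $\mathbb Z$, define
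$$\Phi_{a,h}=\operatorname{Ind}_Y^{\Sigma_m}\,(C_\lambda\otimes C_\nu)^{\Sigma_a}.$$
This is a Young complex. Indeed, a transitive Young permutation module for $\Sigma_a\times Y$ is an outer tensor product, so its $\Sigma_a$-fixed points form a Young module for $Y$.

Let $K_m$ be the direct sum of the modules $H_0(\Phi_{a,h})$ over all $(a,h,g,b)$ with the given value of $m$. In the Brauer case, take only the terms with $h=0$.

**Proposition 4.1.** *Each $\Phi_{a,h}$ has homology only in degree $0$, and each $K_m$ is $\mathbb Z$-free. The module $\Delta_s(\nu\setminus\lambda)$ has a filtration whose factors, from the bottom, are*
$$\operatorname{St}_s(K_0),\ \operatorname{St}_s(K_1),\ \dots,\ \operatorname{St}_s(K_s).$$

*Proof.* We first cut half diagrams in two, following the idea of [BDO, §4]. Put $n=|\nu|$, and divide the $r$ points into $t$ left points and $s$ right points. Call a block *active* if it is labelled or meets both sides. For a half diagram $v$, let $i(v)$ and $m(v)$ be the numbers of active blocks meeting the left and right sides respectively.

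Let $\mathcal T_{i,m}$ be the set of set partitions of $[i]\sqcup[m]\sqcup[n]$ in which each block meets at least two of the three sets, and meets each set in at most one point. In the Brauer case, no block may meet all three.

Restrict $v$ to the two sides and label the pieces of the active blocks. This gives half diagrams $x$ and $y$ of types $(t,i)$ and $(s,m)$, together with a gluing pattern $z\in\mathcal T_{i,m}$. In this way, the half diagrams with invariants $(i,m)$ correspond bijectively to the $\Sigma_i\times\Sigma_m$-orbits of triples $(x,y,z)$.

Now apply a diagram $d\in A_t$. If it keeps the labelled blocks of $x$ distinct and attached to the boundary, it sends $(x,y,z)$ to $(dx,y,z)$. Otherwise $dv$ is zero or a multiple of a half diagram with smaller $i$ and no larger $m$. The symmetric statement holds for $A_s$.

Thus the half diagrams with $i(v)\le i$ span an $A_t\otimes A_s$-submodule. All these spans, and their quotients, are free over $\mathbb Z\Sigma_n$. Tensoring with $S_\nu$ therefore gives a filtration $(F_i)$ of $\Delta_r(\nu)$. The quotient $F_i/F_{i-1}$ is filtered by increasing $m$, with factors
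$$(\operatorname{St}_t\boxtimes\operatorname{St}_s)(N_{i,m}),\qquad N_{i,m}=\mathbb Z[\mathcal T_{i,m}]\otimes_{\mathbb Z\Sigma_n}S_\nu.\tag{8}$$
This second filtration splits over $A_t$, because a diagram of $A_t$ either preserves $(i,m)$ or lowers $i$.

The generic $A_t$-types in $F_i/F_{i-1}$ all have size $i$. So the $\lambda$-layer of $\Delta_r(\nu)$ is that of $F_i/F_{i-1}$ for $i=|\lambda|$. Fix this $i$. Since the filtration splits over $A_t$, the additive functor $\operatorname{Mult}_\lambda$ carries it to a filtration of $\Delta_s(\nu\setminus\lambda)$ by $A_s$-submodules. It remains to apply $\operatorname{Mult}_\lambda$ to the factors (8).

The orbits of $\Sigma_i\times\Sigma_m\times\Sigma_n$ on $\mathcal T_{i,m}$ are indexed by the quadruples $(a,h,g,b)$. Here $h$ counts blocks of size three, while $a$, $g$ and $b$ count pairs meeting $([i],[n])$, $([i],[m])$ and $([m],[n])$ respectively. The stabiliser is $\Sigma_a\times Y$. Hence
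$$N_{i,m}=\bigoplus\operatorname{Ind}_{\Sigma_a\times Y}^{\Sigma_i\times\Sigma_m}S_\nu.$$

Let $N$ be one of these summands. By Mackey's formula, its restriction to $\Sigma_i$ is a sum of copies of $\operatorname{Ind}_{\Sigma_a}^{\Sigma_i}\operatorname{Res}_{\Sigma_a}S_\nu$. By (F2), this is the image under $f$ of a Weyl-filtered functor. So Lemma 2.1(b) applies, and the $\lambda$-layer of $N$ is $S_\lambda\boxtimes\operatorname{Mult}_\lambda N$.

The functor $\operatorname{St}_t\boxtimes\operatorname{St}_s$ is exact and preserves freeness and generic types, so it preserves layers. Therefore
$$\operatorname{Mult}_\lambda(\operatorname{St}_t\boxtimes\operatorname{St}_s)(N)=\operatorname{St}_s(\operatorname{Mult}_\lambda N).$$

Finally, Lemma 2.1(b) says that the $\mathbb Z$-free module $\operatorname{Mult}_\lambda N$ is the only homology of
$$(C_\lambda\otimes N)^{\Sigma_i}\cong\operatorname{Ind}_Y^{\Sigma_m}(C_\lambda\otimes S_\nu)^{\Sigma_a}.$$
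This isomorphism uses that induction equals coinduction, and that $\Sigma_a$ is the kernel of $\Sigma_a\times Y\to\Sigma_m$. By Lemma 2.1(a), the complex on the right is quasi-isomorphic to $\Phi_{a,h}$. ∎

## 5. Proof of Theorem A

If $m\le s$, then $h\le h_0:=s-\big||\lambda|-|\nu|\big|$, because $g-b=|\lambda|-|\nu|$.

Let $\mathcal O$ be obtained from $\mathbb Z$ by inverting the primes for which (2) fails for some $\rho$ with $|\rho|\le h_0$. A failure occurs at a reduced $\rho$ with $|\rho|\le|\lambda|$, so only primes $p\le|\lambda|$ are inverted. By hypothesis, $R$ is an $\mathcal O[\delta]$-algebra. In the Brauer case only $h=0$ occurs, and we take $\mathcal O=\mathbb Z$.

**Step 1.** *If $|\lambda/\gamma|=|\nu/\beta|=h$ for one of the relevant values of $h$, then $C=C_{\lambda/\gamma}\otimes C_{\nu/\beta}$ is W-filtered over $\mathcal O$.*

This is trivial for $h=0$. In general, Corollary 3.5 shows that $C\otimes\mathbb F_p$ is W-filtered for every prime $p$ not invertible in $\mathcal O$. By universal coefficients, $H_i(GC)/p=0$ for $i>0$, and $H_0(GC)$ has no $p$-torsion. Since the homology is finitely generated, $H_i(GC)=0$ for $i>0$ and $H_0(GC)$ is $\mathcal O$-free. All its reductions are Weyl-filtered, so it is Weyl-filtered by (F1).

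**Step 2.** *Each $\Phi_{a,h}$ contributing to Proposition 4.1 is W-filtered over $\mathcal O$.*

By (F2), the restriction of $C_\lambda$ to $\Sigma_a\times\Sigma_g\times\Sigma_h$ is an iterated extension of the complexes $C_\alpha\boxtimes C_{\gamma/\alpha}\boxtimes C_{\lambda/\gamma}$. There is one for each chain $\alpha\subseteq\gamma\subseteq\lambda$ of the appropriate sizes. Likewise, the restriction of $C_\nu$ to $\Sigma_a\times\Sigma_b\times\Sigma_h$ is an iterated extension of the complexes $C_{\tilde\alpha}\boxtimes C_{\beta/\tilde\alpha}\boxtimes C_{\nu/\beta}$.

The construction $\operatorname{Ind}(-\otimes-)^{\Sigma_a}$ is additive in each variable, so it preserves homotopies and mapping cones. By Lemma 2.1(c), only the terms with $\alpha=\tilde\alpha$ survive. Hence $G\Phi_{a,h}$ is an iterated extension of the objects
$$W_{\gamma/\alpha}\otimes W_{\beta/\alpha}\otimes G(C_{\lambda/\gamma}\otimes C_{\nu/\beta}),\tag{9}$$
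one for each triple $(\alpha,\beta,\gamma)$. Each is quasi-isomorphic to a Weyl-filtered functor, by Step 1 and (F2).

**Step 3.** By Step 2, each $K_m\otimes\mathcal O$ with $m\le s$ has an ordered filtration by modules $S_\mu$. Apply $\operatorname{St}_s$ and use Proposition 4.1. This gives an ordered cell filtration over $\mathcal O[\delta]$. Its factors are free, so it survives base change to $R$.

Write $\mathsf s_\theta$ for Schur functions and $*$ for their Kronecker product. By (9), the multiplicity of $\Delta_s(\mu)$ is the coefficient of $\mathsf s_\mu$ in
$$\sum_{\alpha,\beta,\gamma}\mathsf s_{\gamma/\alpha}\,\mathsf s_{\beta/\alpha}\,(\mathsf s_{\lambda/\gamma}*\mathsf s_{\nu/\beta}).$$
This coefficient is $\bar g^\nu_{\lambda\mu}$ by Littlewood's formula [BDO, Corollary 3.4 and Theorem 4.3]. In the Brauer case the sum reduces to $\sum_\alpha\mathsf s_{\lambda/\alpha}\mathsf s_{\nu/\alpha}$, whose coefficients are the Newell–Littlewood numbers. ∎

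## 6. Proof of Theorem B

We first recover the symmetric group modules from an arbitrary cell filtration.

**Lemma 6.1.** *Let $k$ be a field, $\delta\in k$, and $3\le m\le s$. If the partition algebra module $\Delta^k_s(\nu\setminus\lambda)$ has a cell filtration, then $K_m\otimes k$ is filtered by modules $S^k_\mu$.*

*Proof.* Work over $k$. For $1\le j\le s$, let $e_j\in P_s$ be the idempotent diagram with $j-1$ vertical strands and one block containing all the remaining points. Then $e_jP_se_j\cong P_j$, and $P_se_j$ is isomorphic to the span $\mathcal D(s,j)$ of the partition diagrams with $s$ upper and $j$ lower points. If $n\le j$, then $P_se_n$ is a summand of $P_se_j$.

Let $N$ be a $k\Sigma_n$-module. Then $e_j\operatorname{St}_s(N)=0$ if $n>j$, and $e_j\operatorname{St}_s(N)\cong N$ if $n=j$.

We claim that if $n\le j$ and $j\ge2$, then $\operatorname{St}_s(N)$ has a projective presentation by sums of summands of $P_se_j$. For $n\ge1$, this follows from the standard isomorphism $\operatorname{St}_s(N)\cong P_se_n\otimes_{P_n}N$, where $N$ is inflated along $P_n\to k\Sigma_n$. For $n=0$, use
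$$\mathcal D(s,2)\to\mathcal D(s,1)\to\operatorname{St}_s(k)\to0.$$
The second map deletes the lower point, with a factor $\delta$ if that point is a singleton. The first map is the difference of the two deletion maps. To check exactness, write $(x,B)$ for a set partition $x$ of the upper points with the lower point attached to the block $B$. The kernel of the second map is spanned by the elements $(x,B)-(x,B')$ and $(x,\text{singleton})-\delta(x,B)$. Each of these is the image of a single diagram. This proves the claim.

Take $j=m-1\ge2$. The claim gives $\operatorname{Ext}^1(\operatorname{St}_s(N),M')=0$ whenever $n<m$ and $e_{m-1}M'=0$.

Now let $M$ have any filtration by modules $\operatorname{St}_s(N)$. By this vanishing, we may reorder it so that the factors with $n<m$ are at the bottom. They then form the submodule $P_se_{m-1}M$. Hence the $k\Sigma_m$-module $e_m(M/P_se_{m-1}M)$ is filtered by those $N$ for which $n=m$. Apply this both to the given cell filtration and to the filtration of Proposition 4.1. ∎

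Now assume the hypotheses of Theorem B. Fix a reduced $p$-type $\rho$ and put $h=|\rho|\ge p$. We may assume that $h\le\min(|\lambda|,|\nu|)$, since otherwise the left side of (2) is $-\infty$.

Take $a=0$. Then $m=|\lambda|+|\nu|-h$ satisfies $p\le m\le s$. Put
$$\Phi=\Phi_{0,h},\qquad K=H_0(\Phi),\qquad X=H_0(G\Phi^k),$$
so that $fX=K^k$. The module $K^k$ is a summand of $K_m\otimes k$. By Lemma 6.1, (F4) and (F1),
$$G(K^k)\text{ is Weyl-filtered, and }H^1(\Sigma_\mu,K^k)=0\text{ for all }\mu.\tag{10}$$
The rest of the argument is symmetric in $\lambda$ and $\nu$, so assume that $\lambda$ is $p$-regular.

**Step 1.** *The complex $G\Phi^k$ resolves $X$, and the unit $X\to G(K^k)$ is injective.*

For Young complexes $C$ and $C'$ for $\Sigma_{|\lambda|}$ and $\Sigma_{|\nu|}$ over $k$, put $\Psi(C,C')=\operatorname{Ind}_Y^{\Sigma_m}(C\otimes C')$. Then $\Phi^k=\Psi(C_\lambda,C_\nu)$.

Let $Q\le\Sigma_m$ be a $p$-subgroup with orbit lengths $\tau$. By Mackey's formula, $\Psi(C,C')(Q)$ is a direct sum of complexes $C(Q')\otimes C'(Q'')$. Here $Q'$ and $Q''$ are the images in $\Sigma_h\times\Sigma_g$ and $\Sigma_h\times\Sigma_b$ of a conjugate of $Q$ contained in $Y$. Their orbit lengths are submultisets of $\tau$, so the corresponding values of $c$ are at most $c(\tau)$. Proposition 3.4 now gives two conclusions.

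- If $C$ and $C'$ are W-filtered, then $d_\tau(\Psi(C,C'))\le2c(\tau)$. So $G\Psi(C,C')$ has homology only in degree $0$.
- If, in addition, $C$ is concentrated in degree $0$, then $d_\tau(\Psi(C,C'))\le c(\tau)$. So $\Psi(C,C')$ is W-filtered.

The first conclusion shows that $G\Phi^k$ resolves $X$.

By (F3), there is an exact sequence $0\to W_\lambda\to T_\lambda\to T'\to0$ with $T_\lambda$ projective and $T'$ Weyl-filtered. Apply $G\Psi(-,C_\nu)$ to the associated triangle. The third term has no homology in degree $1$, so $X$ embeds in the Weyl-filtered functor $H_0(G\Psi(C(T_\lambda),C_\nu))$.

By (F3), this functor embeds in a sum of functors $\Lambda^\mu$, and hence in a sum of copies of $I^{\otimes m}$. The unit is an isomorphism on $I^{\otimes m}$. By naturality, it is injective on $X$.

**Step 2.** *The functor $X$ is Weyl-filtered.*

By Step 1, the dimension of the $\mu$-weight space of $X$ is the Euler characteristic of $(\Phi^k)^{\Sigma_\mu}$. Fixed points of Young modules commute with base change, so we may compute this number over $\mathbb Q$. By Proposition 4.1, it equals $\operatorname{rank}K^{\Sigma_\mu}$.

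On the other hand, $H^1(\Sigma_\mu,K)/p$ embeds in $H^1(\Sigma_\mu,K/p)$, which is zero by (10). So the finite group $H^1(\Sigma_\mu,K)$ has no $p$-torsion. Therefore $(K^k)^{\Sigma_\mu}=K^{\Sigma_\mu}\otimes k$.

Thus $X$ and $G(K^k)$ have weight spaces of equal dimensions. The injection of Step 1 is an isomorphism, and (10) proves the assertion.

**Step 3.** Let $\gamma\subseteq\lambda$ and $\beta\subseteq\nu$ have sizes $g$ and $b$. The functor $\nabla_\gamma\otimes\nabla_\beta$ has a $\nabla$-filtration. Step 2 and the inequality in (6) therefore give
$$\operatorname{Ext}^i(X,I^\rho\otimes\nabla_\gamma\otimes\nabla_\beta)=0\quad\text{for }i>c(\rho).$$
The $Y$-complex $Z=C_\lambda\otimes C_\nu$ is a summand of $\operatorname{Res}_Y\Phi^k$. So, by (3),
$$\operatorname{Ext}^i(Z,I^\rho\boxtimes\nabla_\gamma\boxtimes\nabla_\beta)=0\quad\text{for }i>c(\rho).$$

By (F2), $Z$ is an iterated extension of the complexes $(C_{\lambda/\tilde\gamma}\otimes C_{\nu/\tilde\beta})\boxtimes C_{\tilde\gamma}\boxtimes C_{\tilde\beta}$, one for each pair $(\tilde\gamma,\tilde\beta)$. By (F1), only the pair $(\gamma,\beta)$ contributes to these Ext groups, in any degree. The groups therefore equal $\operatorname{Ext}^i(C_{\lambda/\gamma}\otimes C_{\nu/\beta},I^\rho)$. Now (4) gives
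$$d_\rho(C_{\lambda/\gamma})+d_\rho(C_{\nu/\beta})\le c(\rho).$$
Maximising over $\gamma$ and $\beta$ and using (6) proves (2). ∎

## 7. Proofs of Theorem C and Corollary D

We use the linkage principle: partitions with different $p$-cores label simple functors in different blocks [Do2].

### Part (1)

We show that $D_{(p^w)}(\lambda)=\operatorname{leg}_w(\lambda)$. For related rim hook computations of Ext groups, see Chałupnik [Ch].

First let $\theta$ be a skew shape of size $p$. We claim that $\operatorname{Ext}^*(W_\theta,I^{[p]})$ is one-dimensional, in degree $j$, if $\theta$ is a rim hook of leg length $j$, and is zero otherwise.

For a hook partition, this follows by induction from (5) and the Pieri sequences
$$0\to W_{(p-j+1,1^{j-1})}\to\Gamma^{p-j}\otimes\Lambda^j\to W_{(p-j,1^j)}\to0\qquad(1\le j\le p-1).$$
Every other partition of $p$ is a $p$-core, and contributes zero by linkage. For a disconnected skew shape, use (5).

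For a connected skew shape, use its Weyl filtration. By the Littlewood–Richardson rule, no hook occurs if $\theta$ contains a $2\times2$ square. If $\theta$ is a rim hook of leg length $j$, the only hook that occurs is $(p-j,1^j)$, and it occurs once. This proves the claim.

By (3) and (F2), $\operatorname{Ext}^*(W_{\lambda/\gamma},I^{(p^w)})$ is now the abutment of a spectral sequence with one basis element for each way of removing $w$ successive rim $p$-hooks from $\lambda$ to reach $\gamma$. The total degree of such an element is the total leg length. The parity of this number depends only on $\lambda$ and $\gamma$ [JK, §2.7]. So all differentials vanish, and (6) gives $D_{(p^w)}(\lambda)=\operatorname{leg}_w(\lambda)$. Since $c((p^w))=w(p-1)$, the first assertion follows.

For the converse, let $\rho$ be reduced. The character of $\nabla_\gamma\otimes I^\rho$ is $\mathsf s_\gamma$ times the power sum indexed by $\rho$. By the Murnaghan–Nakayama rule, it involves only Schur functions with the same $p$-core as $\gamma$. So all its composition factors have that core.

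Hence $D_\rho(\lambda)\neq-\infty$ forces $|\rho|/p$ to be at most the $p$-weight of $\lambda$. If either $\lambda$ or $\nu$ has weight less than $p$, only types with $|\rho|<p^2$ matter. The reduced ones among these are the $(p^w)$.

### Part (2)

We may assume that both partitions are nonempty, so each has at most $p$ rows. Put $\ell=\ell(\lambda)$, and let $\rho$ be reduced. We claim that
$$D_\rho(\lambda)\le(\ell-1)|\rho|/p.\tag{11}$$

The functor $W_\lambda$ has a projective resolution by sums of functors $\Gamma^\mu$ with $\mu\unrhd\lambda$, and such $\mu$ have at most $\ell$ rows. So Ext groups from $W_\lambda$ may be computed after evaluating on $k^\ell$. By [Ja, II.A.10], they may then be computed over $GL_\ell$.

For dominant weights $\mu,\kappa$ of $GL_\ell$, [Ja, II.6.20] gives $\operatorname{Ext}^i(W_\mu,L(\kappa))=0$ whenever
$$i>\sum_{u<v}\left\lfloor\frac{\kappa_u-\kappa_v+v-u-1}{p}\right\rfloor.$$
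We have $I^{[q]}(k^\ell)=L(q,0,\dots,0)$. When $p\mid q$ and $\ell\le p$, the sum equals $(\ell-1)q/p$.

Thus $I^{[q]}(k^\ell)$ has a coresolution of length at most $(\ell-1)q/p$ by modules with $\nabla$-filtrations [FP, §3]. Tensor these coresolutions together over the parts $q$ of $\rho$, and then tensor with $\nabla_\gamma(k^\ell)$. The result is such a coresolution of $(\nabla_\gamma\otimes I^\rho)(k^\ell)$, of length at most $(\ell-1)|\rho|/p$. This proves (11).

Add (11) for $\lambda$ and $\nu$. Since $\ell(\rho)\le|\rho|/p$, we obtain
$$D_\rho(\lambda)+D_\rho(\nu)\le(p-1)|\rho|/p\le|\rho|-\ell(\rho).$$

### Part (3)

By Ringel self-duality [Do1], $W_\nu$ is projective if and only if the Weyl functor of the conjugate partition is simple. By Carter's criterion for Weyl modules [JM], this holds if and only if $\nu$ is $p$-Carter.

If $W_\nu$ is projective, then $D_\rho(\nu)\le0$, so (2) follows from (6).

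Conversely, suppose that $((1^n),\nu)$ is $p$-admissible, where $n=|\nu|$. For $|\rho|=n$, Lemma 3.2 gives $D_\rho((1^n))=c(\rho)$. So $d_\rho(C_\nu)\le0$ for all such $\rho$, and $W_\nu$ is projective by Proposition 3.4(c). ∎

### Proof of Corollary D

(1) Existence follows from Theorems A and C(2). For sharpness, take $\lambda=(p-1,1)$, $\nu=(1^p)$ and $s\ge p$. Then $\lambda$ is $p$-regular and $\operatorname{leg}_1(\lambda)+\operatorname{leg}_1(\nu)=p$. By Theorems C(1) and B, there is no cell filtration in characteristic $p$.

(2) If $\nu$ is $p$-Carter, apply Theorems C(3) and A.

Conversely, suppose that all the modules have cell filtrations. If $\nu$ were $p$-singular, it would have a removable vertical rim $p$-hook. Taking $\lambda=(p-1,1)$ and $s$ large would then contradict Theorems B and C(1). So $\nu$ is $p$-regular. Theorem B now shows that $(\lambda,\nu)$ is $p$-admissible for every $\lambda$, and Theorem C(3) applies. ∎

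## 8. Scope of the results

The regularity hypothesis in Theorem B cannot be removed. The pair $\lambda=\nu=(1^p)$ is not $p$-admissible, but its skew cell modules have cell filtrations in characteristic $p$. The terms $\Phi_{a,h}$ with $h<p$ are covered by the proof of Theorem A. The only other term has homology $\operatorname{sgn}\otimes\operatorname{sgn}=S_{(p)}$.

I have not classified the cases in which both partitions are $p$-singular, and for $p=2,3$ only sufficiency is proved. When both $p$-weights are at least $p$, Theorems A and B still give an exact criterion under their stated hypotheses. In that range I have not reduced condition (2) to a combinatorial rule beyond what Theorem C provides. Diagram algebras other than the partition and Brauer algebras are not treated here.
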